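\documentclass{article}
\usepackage[letterpaper, margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage[small]{caption}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\noindent{\em Proof of claim:} }{\hfill$\diamond$\smallskip}

\newcommand{\NP}{\textnormal{\textsf{NP}}}
\newcommand{\PP}{\textnormal{\textsf{P}}}
\newcommand{\DkS}{\textnormal{\textsc{D}$k$\textsc{S}}}
\newcommand{\miss}{\operatorname{miss}}
\newcommand{\fracp}{\operatorname{frac}}

\begin{document}

\title{A Quasi-Polynomial Algorithm for Densest $k$-Subgraph\\ on Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

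\begin{abstract}
{\em Densest $k$-Subgraph} (\DkS) is the problem of choosing $k$ vertices of a graph that induce as many edges as possible. Whether it is \NP-hard on interval graphs has been open since the work of Corneil and Perl in 1984, even for unit interval graphs. We show that it can be solved exactly on $n$-vertex interval graphs in $n^{O(\log^2 k)}$ time. Thus it is not \NP-hard, unless all of \NP\ can be solved in quasi-polynomial time. The algorithm follows a scheme that Dabrowski, Jonsson, Ordyniak and Osipov developed for difference logic: the line is cut at places where only few partial solutions need to be considered, and the short stretches between such places are solved by separating integer parts from fractional parts. Our separators are cliques of unbounded size. We prove that, with $O(\log^2 k)$ exceptions, an optimal solution is determined on each of them by $O(\log k)$ integers. Finally, we extend the result to vertex-weighted unit interval graphs and thereby to Minimum Bisection on unit interval graphs. Membership in \PP\ remains open.
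\end{abstract}
\bigskip

\noindent
{\bf Keywords:} Densest $k$-Subgraph, Interval Graphs, Quasi-polynomial Time, Dynamic Programming, Minimum Bisection.

\tableofcontents

\section{Introduction}
\label{sec:introduction}

This introduction has three parts. Section~\ref{sec:background} presents the densest $k$-subgraph problem and what is known about it on interval graphs. Section~\ref{sec:intro-time} states our results, explains the method and relates it to earlier algorithms. Section~\ref{sec:outline} describes the layout of the article.

\subsection{Background}
\label{sec:background}

An {\em interval graph} is the intersection graph of a finite family of intervals on the real line. It is a {\em unit interval graph} if the intervals can be chosen to have the same length. Given a graph and an integer $k$, the {\em densest $k$-subgraph} problem (\DkS) asks for $k$ vertices that induce the largest possible number of edges. On an interval graph, this means choosing $k$ intervals so that as many pairs as possible overlap.

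\DkS\ generalizes \textsc{Clique}, so it is \NP-hard, and its approximability on general graphs has been studied intensively (see e.g.~\cite{Bhaskara}). Corneil and Perl~\cite{CorneilPerl} examined it on classes of perfect graphs, where maximum cliques are easy to find. They showed that it stays \NP-hard on bipartite graphs and on chordal graphs, and that it is polynomial-time solvable on cographs and split graphs. They left the case of interval graphs open. The question has been restated many times, and it has also remained open for unit interval graphs~\cite{BackerKeil,Nonner,Watrigant}.

Most subsequent progress concerns approximation. Liazi, Milis and Zissimopoulos~\cite{Liazi08} gave a 3-approximation for chordal graphs, Backer and Keil~\cite{BackerKeil} gave a $3/2$-approximation for unit interval graphs, and Nonner~\cite{Nonner} gave a polynomial-time approximation scheme for interval graphs. An exact polynomial-time algorithm is known when the maximal cliques intersect in the pattern of a path~\cite{Liazi07}. For arbitrary interval graphs, the best exact bound that we know of is $2^k n^{O(1)}$. It is obtained by noting that either there is a $k$-clique or the treewidth is less than $k$, and then using dynamic programming~\cite{Bourgeois}. These results are collected in Table~\ref{tb:summary}.

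There were reasons to expect \NP-hardness. Unit interval graphs have unbounded clique-width~\cite{GolumbicRotics}, so the algorithms for that parameter~\cite{Broersma} do not suffice. Moreover, \textsc{Max-Cut}, another problem with a quadratic objective, turned out to be \NP-complete on interval graphs~\cite{Adhikary}, even when only two interval lengths are used~\cite{BarsukovRoy}.

\begin{table} \centering
\begin{tabular}{|l|c|c|c|} \hline
Graph class & Ratio & Running time & Source \\ \hline
chordal & $3$ & polynomial & \cite{Liazi08} \\ \hline
unit interval & $3/2$ & polynomial & \cite{BackerKeil} \\ \hline
interval & $1+\varepsilon$ & polynomial for fixed $\varepsilon$ & \cite{Nonner} \\ \hline
interval & exact & $2^k n^{O(1)}$ & via \cite{Bourgeois} \\ \hline \hline
interval & exact & $n^{O(\log^2 k)}$ & Theorem~\ref{thm:main} \\ \hline
unit interval, with vertex weights & exact & $n^{O(\log^2 k)}$ & Theorem~\ref{thm:weights} \\ \hline
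\end{tabular}
\caption{Algorithms for \DkS\ on interval graphs and related classes.}
\label{tb:summary}
\end{table}

\subsection{Time Complexity}
\label{sec:intro-time}

We obtain the following results. All algorithms are deterministic.

\begin{enumerate}
\item \DkS\ on interval graphs is solvable in $n^{O(\log^2 k)}$ time (Theorem~\ref{thm:main}).
\item \DkS\ on interval graphs is not \NP-hard, unless every problem in \NP\ is solvable in $2^{O(\log^3 n)}$ time (Corollary~\ref{cor:not-hard}).
\item On unit interval graphs, the bound in item 1 also holds with arbitrary vertex weights (Theorem~\ref{thm:weights}). In particular, \textsc{Minimum Bisection} on unit interval graphs is solvable in $2^{O(\log^3 n)}$ time (Corollary~\ref{cor:bisection}).
\end{enumerate}

Item 2 answers the question of \NP-hardness in the negative, under a standard assumption. We fall short of a polynomial-time algorithm, and we have no evidence that one is impossible.

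\smallskip

Our starting point is the algorithm of Dabrowski, Jonsson, Ordyniak and Osipov~\cite[Section~3.2]{DJOO} for binary difference constraints with bounded coefficients. They divide the line into blocks of equal length. A block that contains few variables can serve as a separator, since it has few possible {\em certificates}. A run of crowded blocks has only logarithmic length, and they solve it by treating the integer parts and the fractional parts of the variables separately. Partial solutions are combined by merging the orders of their fractional parts.

Two obstacles arise when this scheme is applied to \DkS. The first is that an interval graph has no unit of length. We let the solution provide one. An optimal solution determines a sequence of points, which we call a {\em ruler}, such that only the intervals containing exactly one of the points remain undecided. These intervals form a sequence of cliques, which we call {\em layers}. If we regard the points as consecutive integers, then choosing a solution amounts to choosing an order on the fractional parts of the endpoints. This lets us solve instances with $h$ layers in $n^{O(h)}$ time.

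The second obstacle is more serious: every layer may be large, so counting vertices does not give us separators with few certificates. We use optimality instead. Call a layer {\em stable} if the solution on it can be recovered from the numbers of chosen vertices in the $O(\log k)$ nearest layers, by optimizing over these layers alone. We prove that an optimal solution has only $O(\log^2 k)$ unstable layers in total (Theorem~\ref{thm:stability}). Stable layers then play the part of the uncrowded blocks.

\smallskip

Some ingredients have appeared elsewhere. Approximation algorithms for \DkS\ already describe solutions by sequences of cliques~\cite{BackerKeil,Nonner}, and we do not claim this as new. Kratochv\'il, Masa\v{r}\'ik and Novotn\'a~\cite{KMN} solve \textsc{Max-Cut} on unit interval graphs in subexponential time by cutting at small layers and keeping one counter per layer between the cuts. The subroutine in Section~\ref{sec:generalizations} is of the same kind. The proof of Theorem~\ref{thm:stability} uses ball growing, as in Leighton and Rao~\cite{LeightonRao}, together with the classical pigeonhole bound on sets with distinct subset sums.

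\subsection{Outline}
\label{sec:outline}

Section~\ref{sec:prelims} fixes the notation. Rulers and stable layers are treated in Section~\ref{sec:structure}, and the algorithm is presented in Section~\ref{sec:upper}. Vertex weights and bisections are the topic of Section~\ref{sec:generalizations}. We close with open questions in Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelims}

We define the problem in Section~\ref{sec:interval-graphs}. In Section~\ref{sec:moves}, we record how the objective changes when vertices are exchanged.

\subsection{Interval Graphs}
\label{sec:interval-graphs}

Graphs are finite and simple. For a vertex set $X$, we let $e(X)$ be the number of edges with both ends in $X$. For disjoint vertex sets $X$ and $Y$, we let $e(X,Y)$ be the number of edges between them.

\begin{center}
\fbox{\begin{minipage}{0.94\columnwidth}
\textsc{Densest $k$-Subgraph} on interval graphs\\[5pt]
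\begin{tabular}{l p{0.78\columnwidth}}
Input: & An interval graph $G$ with $n$ vertices and an integer $k \leq n$.\\
Task: & Find a set $S \subseteq V(G)$ with $|S|=k$ that maximizes $e(S)$.
\end{tabular}
\end{minipage}}
\end{center}

We call such a set an {\em optimal solution}. We assume that $k \geq 2$, and throughout the article we let
\[ \lambda = \lceil \log_2 (k+1) \rceil \qquad \text{and} \qquad r = 4\lambda. \]

An interval model of $G$ can be computed in linear time~\cite{BoothLueker}. We identify each vertex $v$ with its closed interval $[v^-,v^+]$. Except in Section~\ref{sec:generalizations}, we assume that the $2n$ endpoints are the distinct integers $1,\dots,2n$.

We will twice use the following {\em replacement rule}. Suppose that $u \in S$, $v \notin S$ and $u \subset v$ as intervals. Every other interval that meets $u$ also meets $v$. Hence, replacing $u$ by $v$ does not decrease $e(S)$, and it increases the total length of the intervals in $S$.

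\subsection{Moves}
\label{sec:moves}

Consider a graph with rational vertex weights $w$, and define
\[ f(X) = e(X) + \sum_{v \in X} w(v). \]
A {\em move} for $X$ is a pair $(A,B)$ of vertex sets with $A \subseteq X$ and $B \cap X = \varnothing$. Its {\em gain} is
\[ \Delta_X(A,B) = f((X \setminus A) \cup B) - f(X). \]
The gain does not depend on whether $X$ contains vertices that lie outside $A \cup B$ and have no neighbour in $A \cup B$.

\begin{lemma} \label{lem:moves}
Let $(A,B)$ and $(A',B')$ be moves for $X$ with $A \cap A' = B \cap B' = \varnothing$. Then
\[ \Delta_X(A \cup A', B \cup B') = \Delta_X(A,B) + \Delta_X(A',B') + e(A,A') + e(B,B') - e(A,B') - e(B,A'). \]
\end{lemma}
\begin{proof}
In terms of the indicator vector $x$ of $X$, we have $f(x)=\sum_v w(v)x_v + \sum_{uv} x_ux_v$, where the second sum is over the edges. The moves add the vectors $y = \mathbf{1}_B - \mathbf{1}_A$ and $y' = \mathbf{1}_{B'} - \mathbf{1}_{A'}$ to $x$. Expanding gives
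\[ f(x+y+y') - f(x+y) - f(x+y') + f(x) = \sum_{uv} (y_uy'_v + y_vy'_u). \]
The right-hand side equals $e(A,A') + e(B,B') - e(A,B') - e(B,A')$.
\end{proof}

In particular, the gains of disjoint moves add up if no edge runs between them. Applying the lemma to $(A,\varnothing)$ and $(\varnothing,B)$ gives
\begin{equation} \label{eq:halves}
\Delta_X(A,\varnothing) + \Delta_X(\varnothing,B) = \Delta_X(A,B) + e(A,B).
\end{equation}

\section{Structure of Optimal Solutions}
\label{sec:structure}

This section has two main results. We show that an optimal solution divides the graph into layers (Section~\ref{sec:rulers}), and that almost all of these layers are stable (Section~\ref{sec:stability}).

\subsection{Rulers}
\label{sec:rulers}

A {\em layered graph} is a vertex-weighted graph whose vertices are partitioned into cliques $V_i$, $i \in \mathbb{Z}$, such that there is no edge between $V_i$ and $V_j$ when $|i-j| \geq 2$. The cliques are called {\em layers}, and they may be empty. For a vertex set $X$, we write $X_i = X \cap V_i$. The sequence of sizes $|X_i|$ is the {\em profile} of $X$.

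A {\em ruler} is an increasing sequence $Q$ of integers $q_i \in \{0,\dots,2n+1\}$, which we call its {\em points}. Let $L(Q)$ be the set of intervals that contain at least two points of $Q$. Let $V_i(Q)$ be the set of intervals that contain $q_i$ and no other point of $Q$, and let $V(Q) = \bigcup_i V_i(Q)$.

Each $V_i(Q)$ is a clique, and its members lie strictly between the neighbouring points $q_{i-1}$ and $q_{i+1}$ (where these exist). Hence $V(Q)$ induces a layered graph, which we denote by $H(Q)$. We give each vertex $v$ of $H(Q)$ the weight $w(v) = e(\{v\},L(Q))$. Then
\begin{equation} \label{eq:ruler}
e(L(Q) \cup X) = e(L(Q)) + f(X) \qquad \text{for all } X \subseteq V(Q).
\end{equation}
We say that a set $S$ {\em fits} $Q$ if $L(Q) \subseteq S \subseteq L(Q) \cup V(Q)$.

\begin{lemma} \label{lem:ruler}
Some optimal solution fits a ruler $P=(p_0,\dots,p_{m+1})$ with $p_0=0$ and $p_{m+1}=2n+1$.
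\end{lemma}
\begin{proof}
Choose an optimal solution $S$ of maximum total length. By the replacement rule, every interval that contains a member of $S$ belongs to $S$. Let $p_0=0$. As long as some $u \in S$ has $u^- > p_t$, let $p_{t+1}$ be the least right endpoint of such an interval. Let $p_m$ be the last point obtained in this way, and put $p_{m+1}=2n+1$.

Consider $u \in S$, and let $t$ be the largest index with $p_t < u^-$. Then $t<m$ and $u^- \leq p_{t+1} \leq u^+$, so $u$ contains a point of $P$. Next, consider $v \in L(P)$. It contains $p_t$ and $p_{t+1}$ for some $1 \leq t < m$. Therefore it contains the member of $S$ that was used to define $p_{t+1}$, and so $v \in S$.
\end{proof}

\subsection{Stable Layers}
\label{sec:stability}

In this section we work in an arbitrary layered graph, and $X$ is a set of at most $k$ vertices. A {\em local optimum at $t$} is a set $Y \subseteq V_{t-r} \cup \dots \cup V_{t+r}$ that maximizes $f(Y)$ subject to
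\[ |Y_i| = |X_i| \qquad \text{for } t-r \leq i \leq t+r. \]
Note that this definition refers to $X$ only through $2r+1$ entries of its profile. Layer $t$ is {\em stable} for $X$ if $Y_t=X_t$ holds for every local optimum $Y$ at $t$. Otherwise it is {\em unstable}.

We first explain informally why unstable layers are rare. Near an unstable layer, there are sets $A$ and $B$ of equal size such that exchanging $A$ for $B$ costs little. Since layers are cliques, there are many edges between $A$ and $B$. By~\eqref{eq:halves}, the two moves ``remove $A$'' and ``add $B$'' then have positive total gain. Neither move is allowed on its own, as it changes the size of $X$. However, if there are many such places, then additions in some of them can be balanced exactly by removals in others.

\begin{lemma} \label{lem:unstable}
If layer $t$ is unstable for $X$, then there is a move $(A,B)$ for $X$ such that $|A|=|B|$, both sets lie in $V_{t-r+1} \cup \dots \cup V_{t+r-1}$, and
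\[ \Delta_X(A,\varnothing) + \Delta_X(\varnothing,B) > 0. \]
\end{lemma}
\begin{proof}
Renumber the layers so that $t=0$, and let $Y$ be a local optimum at $0$ with $Y_0 \neq X_0$. For $|i| \leq r$, define $A_i = X_i \setminus Y_i$ and $B_i = Y_i \setminus X_i$. These two sets have the same size, which we denote by $d_i$. For $0 \leq j \leq r$, let
\[ \sigma_j = \sum_{|i| \leq j} d_i^2. \]
We have $\sigma_0 \geq 1$, and $\sigma_r \leq (\sum_i d_i)^2 \leq k^2 < 2^{r/2}$. Thus the sequence $\sigma_0,\sigma_2,\dots,\sigma_r$ cannot double in every step, and there is an odd $j$ with $1 \leq j \leq r-1$ such that
\begin{equation} \label{eq:growth}
\sigma_{j+1} < 2\sigma_{j-1}.
\end{equation}
Define
\[ A = \bigcup_{|i| \leq j} A_i, \qquad B = \bigcup_{|i| \leq j} B_i, \qquad A' = A_{-j-1} \cup A_{j+1}, \qquad B' = B_{-j-1} \cup B_{j+1}. \]
Then $|A|=|B|$, and both sets lie in the required layers.

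The pair $(B,A)$ is a move for $Y$ that preserves its profile, so $\Delta_Y(B,A) \leq 0$. Let $\tilde{Y}$ be the result of applying the move $(A \cup A', B \cup B')$ to $X$. The sets $\tilde{Y}$ and $Y$ agree on the layers $-j-1,\dots,j+1$, and these layers contain all neighbours of $A \cup B$. Consequently,
\begin{align*}
0 \geq \Delta_Y(B,A) = \Delta_{\tilde{Y}}(B,A) &= \Delta_X(A',B') - \Delta_X(A \cup A', B \cup B') \\
&\geq -\Delta_X(A,B) - e(A,A') - e(B,B'),
\end{align*}
where the last step uses Lemma~\ref{lem:moves}. Every edge counted by $e(A,A')$ or $e(B,B')$ joins layers $j$ and $j+1$, or layers $-j$ and $-j-1$. Therefore
\[ \Delta_X(A,B) \geq -2d_jd_{j+1} - 2d_{-j}d_{-j-1} \geq -(d_j^2+d_{j+1}^2+d_{-j}^2+d_{-j-1}^2) = \sigma_{j-1} - \sigma_{j+1}. \]
Each layer is a clique, so $e(A,B) \geq \sigma_j \geq \sigma_{j-1}$. By~\eqref{eq:halves} and~\eqref{eq:growth}, we conclude that
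\[ \Delta_X(A,\varnothing) + \Delta_X(\varnothing,B) = \Delta_X(A,B) + e(A,B) \geq 2\sigma_{j-1} - \sigma_{j+1} > 0. \qedhere \]
\end{proof}

We can now bound the number of unstable layers.

\begin{theorem} \label{thm:stability}
Let $X$ be a set of at most $k$ vertices in a layered graph, and assume that $X$ maximizes $f$ among the sets of its size. Then at most $8\lambda^2$ layers are unstable for $X$.
\end{theorem}
\begin{proof}
Suppose that more than $8\lambda^2 = 2r\lambda$ layers are unstable. Then there are $\lambda+1$ unstable layers whose indices are congruent modulo $2r$. Let $(A^1,B^1),\dots,(A^{\lambda+1},B^{\lambda+1})$ be the moves that Lemma~\ref{lem:unstable} provides for them. Any two of these moves are separated by at least one layer, so they are disjoint and no edge runs between them.

For $I \subseteq \{1,\dots,\lambda+1\}$, write $A^I = \bigcup_{i \in I} A^i$ and $B^I = \bigcup_{i \in I} B^i$. Then $|A^I|=|B^I|$. Since $A^I \subseteq X$, this size is one of $0,\dots,k$. There are $2^{\lambda+1} > k+1$ choices of $I$, so two distinct sets $I$ and $J$ satisfy $|A^I|=|A^J|$. After removing their common elements, we may assume that $I$ and $J$ are disjoint and that $I \cup J \neq \varnothing$.

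The moves $(A^I,B^J)$ and $(A^J,B^I)$ both preserve the size of $X$, so neither has positive gain. On the other hand, the gains of their parts add up by Lemma~\ref{lem:moves}, and hence
\[ \Delta_X(A^I,B^J) + \Delta_X(A^J,B^I) = \sum_{i \in I \cup J} \bigl( \Delta_X(A^i,\varnothing) + \Delta_X(\varnothing,B^i) \bigr) > 0. \]
This is a contradiction.
\end{proof}

\section{Upper Bound on Time Complexity}
\label{sec:upper}

We now turn to the algorithm. It uses two subroutines. The first solves instances with few layers (Section~\ref{sec:span}), and the second lists the possible solutions on stable layers (Section~\ref{sec:certificates}). They are combined in Section~\ref{sec:algorithm}.

\subsection{Instances with Bounded Span}
\label{sec:span}

Imagine that the line is stretched so that the points of a ruler become consecutive integers. The integer part of every endpoint is then fixed, while we remain free to interleave the fractional parts of endpoints that lie in different unit segments. We will see that this can be done so that an optimal solution consists precisely of the intervals longer than one. It therefore suffices to search through the orders of the fractional parts.

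\begin{lemma} \label{lem:sweep}
Let $Q=(q_1,\dots,q_h)$ be a ruler, let $U \subseteq V(Q)$ and $F \subseteq V(G) \setminus U$, and let $s=(s_1,\dots,s_h)$ be the profile of some subset of $U$. A set $Z \subseteq U$ with profile $s$ that maximizes $e(F \cup Z)$ can be computed in $n^{O(h)}$ time.
\end{lemma}
\begin{proof}
Let $U_i = U \cap V_i(Q)$ for $1 \leq i \leq h$, and let $U_0=U_{h+1}=\varnothing$. Two intervals $u \in U_i$ and $v \in U_{i+1}$ are disjoint if and only if $u^+<v^-$. Let $\miss(Z)$ be the number of such disjoint pairs in $Z$, summed over all $i$. If $Z$ has profile $s$, then
\[ e(F \cup Z) = e(F) + \sum_{i=1}^{h} \binom{s_i}{2} + \sum_{i=1}^{h-1} s_is_{i+1} + e(Z,F) - \miss(Z). \]
The first three terms do not depend on $Z$, so our task is to maximize $e(Z,F)-\miss(Z)$.

For $0 \leq i \leq h$, let $\Gamma_i$ consist of the right endpoints of the intervals in $U_i$ and the left endpoints of the intervals in $U_{i+1}$. A {\em sweep} is a linear order on $\Gamma_0 \cup \dots \cup \Gamma_h$ in which each $\Gamma_i$ appears in increasing order. A sweep {\em selects} the intervals $v \in U$ for which $v^-$ comes before $v^+$.

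\begin{claim} \label{cl:sweep}
Some sweep selects a set with profile $s$ that maximizes $e(F \cup Z)$.
\end{claim}
\begin{claimproof}
Among the maximizing sets, choose $Z$ with maximum total length. By the replacement rule, no interval in $U_i \setminus Z_i$ contains an interval of $Z_i$. We start with $\Gamma_0$ in increasing order, and we insert $\Gamma_1,\dots,\Gamma_h$ one set at a time. For $z \in \Gamma_i$, let
\[ a(z) = \max \{ u^- : u \in Z_i,\ u^+ \leq z \}, \]
with $a(z)=-\infty$ if there is no such $u$. A finite value $a(z)$ belongs to $\Gamma_{i-1}$. Insert $z$ directly after $a(z)$, or at the very front if $a(z)=-\infty$. Elements of $\Gamma_i$ with the same value $a(z)$ are placed in increasing order. Since $a$ is non-decreasing and $\Gamma_{i-1}$ is already in increasing order, $\Gamma_i$ ends up in increasing order. The result is thus a sweep.

If $v \in Z_i$, then $a(v^+) \geq v^-$, so $v^-$ comes before $v^+$. If $v \in U_i \setminus Z_i$, then every $u \in Z_i$ with $u^+ \leq v^+$ satisfies $u^-<v^-$, because $v$ does not contain $u$. Hence $a(v^+)<v^-$, and $v^+$ comes before $v^-$. The sweep therefore selects exactly $Z$.
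\end{claimproof}

We find the best sweep as a maximum-weight path in an acyclic digraph. A node records, for each $i$, how many elements of $\Gamma_i$ have been processed. It also holds a counter $c_i \in \{0,\dots,n\}$ for each $1 \leq i \leq h$, and we set $c_0=0$. An arc processes the next element of one set $\Gamma_i$, and there are three cases.
\begin{itemize}
\item The element is $v^-$ for some $v \in U_{i+1}$, and $v^+$ has not been processed. Then $v$ is selected, and the arc has weight $e(\{v\},F)-c_i$.
\item The element is $u^+$ for some $u \in U_i$, and $u^-$ has been processed. Then $c_i$ increases by one, and the arc has weight $0$.
\item In every other case, the counters are unchanged and the arc has weight $0$.
\end{itemize}
The node contains enough information to tell which case applies. In the start node, nothing has been processed and all counters are zero. Along any path from it, $c_i$ is the number of selected intervals in $U_i$ whose right endpoints have been processed. In the first case, $c_i$ is therefore the number of selected $u \in U_i$ with $u^+<v^-$.

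In the target node, everything has been processed and $c_i=s_i$ for all $i$. The paths from the start node to the target node correspond to the sweeps that select a set $Z$ with profile $s$, and the weight of such a path is $e(Z,F)-\miss(Z)$. By Claim~\ref{cl:sweep}, a path of maximum weight yields the required set. The digraph has at most $(2n+1)^{h+1}(n+1)^h$ nodes, which gives the time bound.
\end{proof}

We let $\textsc{Sweep}(Q,U,F,s)$ denote the set that this algorithm returns.

\subsection{Certificates}
\label{sec:certificates}

A {\em certificate} is a pair $(p,C)$, where $p \in \{0,\dots,2n+1\}$ and $C$ is a set of intervals that all contain $p$. The certificate {\em of $S$ at $p$} is $(p,\{v \in S : p \in v\})$. Once it is known, the parts of $S$ to the left and to the right of $p$ can be optimized separately. There may be exponentially many certificates at each point, but stability allows us to work with a short list.

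\begin{lemma} \label{lem:list}
One can compute in $n^{O(\lambda)}$ time a family $\mathcal{C}$ of certificates that contains $(0,\varnothing)$ and $(2n+1,\varnothing)$ and has the following property. If $S$ and $P$ are as in Lemma~\ref{lem:ruler}, then $\mathcal{C}$ contains the certificate of $S$ at $p_t$ for all but at most $8\lambda^2$ indices $t$.
\end{lemma}
\begin{proof}
Enumerate all rulers $Q$ with at most $2r+5$ points, and all profiles $s$ of subsets of $V(Q)$. For each choice, compute $Z=\textsc{Sweep}(Q,V(Q),L(Q),s)$, and add to $\mathcal{C}$ the certificates of $L(Q) \cup Z$ at all points of $Q$. Also add $(0,\varnothing)$ and $(2n+1,\varnothing)$. There are $n^{O(r)}$ choices, and each takes $n^{O(r)}$ time by Lemma~\ref{lem:sweep}.

Let $X = S \setminus L(P)$. Since $S$ is optimal and fits $P$, it follows from~\eqref{eq:ruler} that $X$ maximizes $f$ among the sets of its size in $H(P)$. By Theorem~\ref{thm:stability}, it is enough to show that $\mathcal{C}$ contains the certificate of $S$ at $p_t$ whenever layer $t$ of $H(P)$ is stable for $X$.

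Let $Q$ consist of the points $p_i$ with $|i-t| \leq r+2$, indexed as in $P$. Consider an index $i$ with $|i-t| \leq r$. Membership in layer $i$ depends only on $p_{i-1}$, $p_i$ and $p_{i+1}$, so $V_i(Q)=V_i(P)$. We check that the weights on this layer agree as well. Clearly $L(Q) \subseteq L(P)$. Conversely, suppose that $u \in L(P)$ meets some $v \in V_i(P)$. The interval $u$ contains a run of at least two consecutive points of $P$. As $v$ lies between $p_{i-1}$ and $p_{i+1}$, this run includes one of $p_{i-1},p_i,p_{i+1}$. Hence $u$ contains two of the points $p_{i-2},\dots,p_{i+2}$, and so $u \in L(Q)$.

Now let $s_i=|X_i|$ if $|i-t| \leq r$, and let $s_i=0$ otherwise. By~\eqref{eq:ruler} and the previous paragraph, the set $Z$ computed for $Q$ and $s$ is a local optimum at $t$ in $H(P)$. Since layer $t$ is stable, $Z_t=X_t$. Furthermore, an interval containing $p_t$ belongs to $L(Q)$ if and only if it belongs to $L(P)$. Thus $L(Q) \cup Z$ and $S=L(P) \cup X$ have the same certificate at $p_t$.
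\end{proof}

\subsection{The Algorithm}
\label{sec:algorithm}

Algorithm~\ref{alg:main} passes from left to right through the certificates in $\mathcal{C}$, and it uses \textsc{Sweep} to fill the space between two of them. We say that $(p',C')$ {\em can follow} $(p,C)$ if $p<p'$ and
\[ \{v \in C : p' \in v\} = \{v \in C' : p \in v\}. \]
The algorithm maintains a table whose entries $T[p,C,j]$ are sets of intervals. To {\em offer} a set to an entry means to store it there, provided that the entry is undefined or currently holds a set with fewer edges.

\begin{algorithm}[tb]
\caption{\DkS\ on interval graphs}
\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Solve}{$G,k$}
  \State compute the family $\mathcal{C}$ of Lemma~\ref{lem:list}
  \State $T[0,\varnothing,0] \gets \varnothing$, and leave all other entries undefined
  \For{\textbf{each} $(p,C) \in \mathcal{C}$, in order of increasing $p$}
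    \For{\textbf{each} $(p',C') \in \mathcal{C}$ that can follow $(p,C)$}
      \For{\textbf{each} ruler $Q$ with first point $p$, last point $p'$ and at most $8\lambda^2+2$ points}
        \State $L \gets \{v \in L(Q) : p<v^- \text{ and } v^+<p'\}$
        \State $U \gets \{v \in V(Q) : p<v^- \text{ and } v^+<p'\}$
        \For{\textbf{each} profile $s$ of a subset of $U$}
          \State $Z \gets \textsc{Sweep}(Q,U,C \cup C' \cup L,s)$
          \State $N \gets (C' \setminus C) \cup L \cup Z$ \label{line:N}
          \For{\textbf{each} $j$ such that $T[p,C,j]$ is defined}
            \State offer $T[p,C,j] \cup N$ to $T[p',C',j+|N|]$ \label{line:offer}
          \EndFor
        \EndFor
      \EndFor
    \EndFor
  \EndFor
  \State \Return $T[2n+1,\varnothing,k]$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem} \label{thm:main}
Algorithm~\ref{alg:main} solves \DkS\ on interval graphs in $n^{O(\log^2 k)}$ time.
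\end{theorem}
\begin{proof}
We first establish an invariant: if $T[p,C,j]$ is defined, then it has $j$ members, all of them start at or before $p$, and its certificate at $p$ is $(p,C)$. This holds for the initial entry. Consider line~\ref{line:offer}, and write $R=T[p,C,j]$. A member of $C'$ that starts at or before $p$ contains $p$, so it belongs to $C$. Thus all members of $N$ start after $p$ and at or before $p'$. In particular, $|R \cup N|=j+|N|$. The members of $R$ that contain $p'$ also contain $p$, so they are exactly the members of $C \cap C'$. The members of $N$ that contain $p'$ are those of $C' \setminus C$. This proves the invariant.

A member of $R \setminus C$ ends before $p$, so it meets no member of $N$. Hence
\begin{equation} \label{eq:glue}
e(R \cup N) = e(R) + e(C \cup N) - e(C).
\end{equation}

By the invariant, the returned entry has $k$ members if it is defined. We show that it is defined and optimal. Let $S$ and $P$ be as in Lemma~\ref{lem:ruler}. Let $(p_t,C_t)$ be the certificate of $S$ at $p_t$, and let $S^t=\{v \in S : v^- \leq p_t\}$. Call $t$ {\em listed} if $(p_t,C_t) \in \mathcal{C}$. The indices $0$ and $m+1$ are listed. We prove by induction that, for every listed $t$, the entry $T[p_t,C_t,|S^t|]$ is eventually defined and has at least $e(S^t)$ edges. The case $t=0$ is immediate, and the case $t=m+1$ is what we need.

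Let $t<t'$ be consecutive listed indices, and write $(p,C)=(p_t,C_t)$ and $(p',C')=(p_{t'},C_{t'})$. These are certificates of the same set, so the second can follow the first. By Lemma~\ref{lem:list}, we have $t'-t \leq 8\lambda^2+1$. The algorithm therefore considers the ruler $Q=(p_t,\dots,p_{t'})$ for this pair. At that time the entry $R=T[p,C,|S^t|]$ has its final value, since certificates are processed from left to right.

Let $N^*=S^{t'} \setminus S^t$. A member of $N^*$ either belongs to $C' \setminus C$ or lies strictly between $p$ and $p'$. In the second case it belongs to $L \cup U$, because $S$ fits $P$. Moreover, $L \subseteq L(P) \subseteq S$. It follows that
\[ N^* = (C' \setminus C) \cup L \cup Z^*, \qquad \text{where } Z^*=S \cap U. \]
When $s$ is the profile of $Z^*$, the set $N$ in line~\ref{line:N} satisfies $|N|=|N^*|$, and Lemma~\ref{lem:sweep} gives $e(C \cup N) \geq e(C \cup N^*)$. The argument for~\eqref{eq:glue} applies equally to $S^t$ and $N^*$. Together with the induction hypothesis, this yields
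\[ e(R \cup N) = e(R)+e(C \cup N)-e(C) \geq e(S^t)+e(C \cup N^*)-e(C) = e(S^{t'}). \]
The set $R \cup N$ is offered to $T[p',C',|S^{t'}|]$, and the induction is complete.

\paragraph{Time complexity.}
The family $\mathcal{C}$ is computed in $n^{O(\lambda)}$ time, so there are $n^{O(\lambda)}$ pairs of certificates. For each pair, there are $n^{O(\lambda^2)}$ choices of $Q$ and $s$. Each call to \textsc{Sweep} takes $n^{O(\lambda^2)}$ time. Since $\lambda=O(\log k)$, the total is $n^{O(\log^2 k)}$.
\end{proof}

A polynomial-time reduction only produces instances of polynomial size, so we obtain the following consequence.

\begin{corollary} \label{cor:not-hard}
If \DkS\ on interval graphs is \NP-hard, even under polynomial-time Turing reductions, then every problem in \NP\ can be solved in $2^{O(\log^3 n)}$ time on inputs of length $n$.
\end{corollary}

\section{Generalizations}
\label{sec:generalizations}

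Theorem~\ref{thm:stability} allows arbitrary vertex weights. The rest of our proof does not, since the replacement rule may fail when a shorter interval has a larger weight. For unit interval graphs we can do without this rule, because the integers already form a suitable ruler. We assume that the weights are rationals whose bit length is polynomial in $n$.

\begin{theorem} \label{thm:weights}
Given a unit interval graph with vertex weights $w$ and an integer $k$, a set $X$ of $k$ vertices that maximizes $f(X)=e(X)+\sum_{v \in X} w(v)$ can be computed in $n^{O(\log^2 k)}$ time.
\end{theorem}
\begin{proof}
A model with intervals of length one can be computed in polynomial time~\cite{CorneilUnit}. By shifting the components, we can place all intervals strictly between $0$ and $2n+1$. By slightly enlarging, rescaling and perturbing them, we can make the fractional parts $\fracp(v^-)$ distinct and non-zero. Every interval now contains exactly one integer. Thus, for the ruler $P=(0,1,\dots,2n+1)$, we have $L(P)=\varnothing$ and every set fits $P$. We regard the whole graph as a layered graph with layers $V_i=V_i(P)$ and with the given weights. Theorem~\ref{thm:stability} applies to every optimal set $X$.

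We need a version of Lemma~\ref{lem:sweep} that maximizes $f(F \cup Z)$, for rulers $Q$ that consist of $h$ consecutive integers. Two intervals $u \in V_i$ and $v \in V_{i+1}$ meet if and only if $\fracp(v^-)<\fracp(u^-)$. Process the members $u$ of $U$ in increasing order of $\fracp(u^-)$, and let $c_i$ count the intervals selected so far from $V_i$. An interval $u \in V_i$ meets all previously selected intervals in $V_i \cup V_{i+1}$, and no other previously selected interval. Selecting it therefore increases the objective by
\[ w(u) + e(\{u\},F) + c_i + c_{i+1}. \]
Dynamic programming over the number of processed intervals and the $h$ counters finds the best set with a given profile in $n^{O(h)}$ time.

We use this subroutine in Lemma~\ref{lem:list} and Algorithm~\ref{alg:main}. We enumerate only rulers of consecutive integers, and we compare sets by $f$ instead of $e$. For every such ruler $Q$, the set $L(Q)$ is empty and the layers of $Q$ are layers of $P$. Hence the subroutine computes a local optimum at $t$ when it is given the appropriate profile, and $\mathcal{C}$ contains the certificate of $X$ at $t$ for every stable layer $t$. Identity~\eqref{eq:glue} remains true with $f$ in place of $e$. The induction and the time bound in the proof of Theorem~\ref{thm:main} then apply without further changes.
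\end{proof}

The number of edges that leave a set $X$ is $\sum_{v \in X} \deg(v) - 2e(X)$. This equals $-2f(X)$ if we choose $w(v)=-\deg(v)/2$, which gives the following result.

\begin{corollary} \label{cor:bisection}
In a unit interval graph, a set of $k$ vertices with the fewest leaving edges can be computed in $n^{O(\log^2 k)}$ time. In particular, \textsc{Minimum Bisection} on unit interval graphs is solvable in $2^{O(\log^3 n)}$ time.
\end{corollary}

\section{Conclusion and Future Work}
\label{sec:conclusion}

We have shown that \DkS\ on interval graphs is solvable in quasi-polynomial time, which makes \NP-hardness very unlikely. The same holds for the vertex-weighted problem and for \textsc{Minimum Bisection} on unit interval graphs.

The main remaining question is whether \DkS\ on interval graphs is in \PP. The two logarithmic factors in our exponent have different origins. One is the radius $r$ needed for ball growing in Lemma~\ref{lem:unstable}, and the other is the number of distant unstable layers that the pigeonhole argument permits. The family $\mathcal{C}$ has size only $n^{O(\log k)}$, so a faster way of crossing a run of unstable layers would already improve the running time. A polynomial bound along these lines would also require a shorter description of the solution on a stable layer.

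It is also natural to try other graph classes. Theorem~\ref{thm:stability} makes no assumption about the edges between consecutive layers, so it may be useful whenever instances with few layers can be solved efficiently. Circular-arc graphs need a new idea: Claim~\ref{cl:sweep} merges the sets $\Gamma_i$ one after another, and this need not be possible when they are arranged in a cycle.

Finally, one may ask for $k$ vertices that induce as {\em few} edges as possible~\cite{Watrigant}. Our method does not apply to this problem. The term $e(A,B)$ in~\eqref{eq:halves} then works against us, so Lemma~\ref{lem:unstable} no longer leads to an improving move.

\begin{thebibliography}{10}

\bibitem{Adhikary}
Ranendu Adhikary, Kaustav Bose, Satwik Mukherjee, and Bodhayan Roy.
\newblock Complexity of maximum cut on interval graphs.
\newblock {\em Discrete \& Computational Geometry}, 70(2):307--322, 2023.

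\bibitem{BackerKeil}
Jonathan Backer and J.~Mark Keil.
\newblock Constant factor approximation algorithms for the densest $k$-subgraph problem on proper interval graphs and bipartite permutation graphs.
\newblock {\em Information Processing Letters}, 110(16):635--638, 2010.

\bibitem{BarsukovRoy}
Alexey Barsukov and Bodhayan Roy.
\newblock Maximum cut on interval graphs of interval count two is {NP}-complete.
\newblock arXiv:2203.06630, 2022.

\bibitem{Bhaskara}
Aditya Bhaskara, Moses Charikar, Eden Chlamt\'a\v{c}, Uriel Feige, and Aravindan Vijayaraghavan.
\newblock Detecting high log-densities: an $O(n^{1/4})$ approximation for densest $k$-subgraph.
\newblock In {\em Proc. 42nd ACM Symposium on Theory of Computing (STOC-2010)}, pages 201--210, 2010.

\bibitem{BoothLueker}
Kellogg~S. Booth and George~S. Lueker.
\newblock Testing for the consecutive ones property, interval graphs, and graph planarity using {PQ}-tree algorithms.
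\newblock {\em Journal of Computer and System Sciences}, 13(3):335--379, 1976.

\bibitem{Bourgeois}
Nicolas Bourgeois, Aristotelis Giannakos, Giorgio Lucarelli, Ioannis Milis, and Vangelis~Th. Paschos.
\newblock Exact and approximation algorithms for densest $k$-subgraph.
\newblock In {\em Proc. 7th International Workshop on Algorithms and Computation (WALCOM-2013)}, pages 114--125, 2013.

\bibitem{Broersma}
Hajo Broersma, Petr~A. Golovach, and Viresh Patel.
\newblock Tight complexity bounds for {FPT} subgraph problems parameterized by the clique-width.
\newblock {\em Theoretical Computer Science}, 485:69--84, 2013.

\bibitem{CorneilUnit}
Derek~G. Corneil, Hiryoung Kim, Sridhar Natarajan, Stephan Olariu, and Alan~P. Sprague.
\newblock Simple linear time recognition of unit interval graphs.
\newblock {\em Information Processing Letters}, 55(2):99--104, 1995.

\bibitem{CorneilPerl}
Derek~G. Corneil and Yehoshua Perl.
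\newblock Clustering and domination in perfect graphs.
\newblock {\em Discrete Applied Mathematics}, 9(1):27--39, 1984.

\bibitem{DJOO}
Konrad~K. Dabrowski, Peter Jonsson, Sebastian Ordyniak, and George Osipov.
\newblock Algorithms and complexity of difference logic.
\newblock arXiv preprint, February 2024.

\bibitem{GolumbicRotics}
Martin~Charles Golumbic and Udi Rotics.
\newblock On the clique-width of some perfect graph classes.
\newblock {\em International Journal of Foundations of Computer Science}, 11(3):423--443, 2000.

\bibitem{KMN}
Jan Kratochv\'il, Tom\'a\v{s} Masa\v{r}\'ik, and Jana Novotn\'a.
\newblock $\mathcal{U}$-bubble model for mixed unit interval graphs and its applications: the {MaxCut} problem revisited.
\newblock {\em Algorithmica}, 83(12):3649--3680, 2021.

\bibitem{LeightonRao}
Tom Leighton and Satish Rao.
\newblock Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms.
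\newblock {\em Journal of the ACM}, 46(6):787--832, 1999.

\bibitem{Liazi07}
Maria Liazi, Ioannis Milis, Fanny Pascual, and Vassilis Zissimopoulos.
\newblock The densest $k$-subgraph problem on clique graphs.
\newblock {\em Journal of Combinatorial Optimization}, 14(4):465--474, 2007.

\bibitem{Liazi08}
Maria Liazi, Ioannis Milis, and Vassilis Zissimopoulos.
\newblock A constant approximation algorithm for the densest $k$-subgraph problem on chordal graphs.
\newblock {\em Information Processing Letters}, 108(1):29--32, 2008.

\bibitem{Nonner}
Tim Nonner.
\newblock {PTAS} for densest $k$-subgraph in interval graphs.
\newblock {\em Algorithmica}, 74(1):528--539, 2016.

\bibitem{Watrigant}
R\'emi Watrigant, Marin Bougeret, and Rodolphe Giroudeau.
\newblock Approximating the sparsest $k$-subgraph in chordal graphs.
\newblock {\em Theory of Computing Systems}, 58(1):111--132, 2016.

\end{thebibliography}
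\end{document}
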